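# A one-sided converse of Fong's dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge 13$ be a prime. We prove that a finite group is $p$-solvable if and only if, in characteristic $p$, the dimension of every absolutely simple module divides the dimension of its projective cover. In fact, one inequality in Fong's dimension formula already forces $p$-solvability. For every prime, we also strengthen the converse of Fong's formula due to Martínez-Pérez and Willems, with an optimal constant.

## 1. Introduction

Let $G$ be a finite group and $p$ a prime. For an irreducible $p$-Brauer character $\varphi\in\mathrm{IBr}(G)$, let $V_\varphi$ be the corresponding simple module over $\mathbb F=\overline{\mathbb F}_p$, and let $\Phi_\varphi$ be the character of its projective cover. Put
$$\kappa(\varphi)=\frac{\Phi_\varphi(1)}{|G|_p\,\varphi(1)_{p'}}.$$
Fong's dimension formula [Na, Corollary 10.14] says that $\kappa(\varphi)=1$ for all $\varphi$ if $G$ is $p$-solvable.

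### Previous results

The strongest converse known to me is the following.

**Theorem** (Martínez-Pérez and Willems [MPW, Theorem A]). *If $\kappa(\varphi)=1$ for every Brauer constituent $\varphi$ of $\Phi_1$, then $G$ is $p$-solvable.*

Its proof starts from the equality $\Phi_1(1)=|G|_p$, which confines the relevant simple groups to a short list of Malle and Weigel [MW]. Related results are Okuyama's theorem that $p$-radical groups are $p$-solvable [Ok], and the criteria for a normal Sylow subgroup in [Br] and [MN].

### New results

The main theorem assumes no equality, not even for the trivial character.

**Theorem 1.** *Let $p\ge 11$. If $p=11$, assume that $J_4$ is not a composition factor of $G$. The following are equivalent.*

- (a) *$G$ is $p$-solvable.*
- (b) *$\varphi(1)$ divides $\Phi_\varphi(1)$ for all $\varphi\in\mathrm{IBr}(G)$.*
- (c) *$\Phi_\varphi(1)\ge |G|_p\,\varphi(1)_{p'}$ for all $\varphi\in\mathrm{IBr}(G)$.*

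The next result strengthens [MPW, Theorem A] for every prime. The simple modules with nonzero first cohomology are those in the second Loewy layer of the projective cover of the trivial module, so they are among the constituents of $\Phi_1$.

**Theorem 2.** *Let $p$ be any prime. Suppose that $\kappa(1_G)=1$, and that $\kappa(\varphi)>2/3$ whenever $H^1(G,V_\varphi)\ne0$. Then $G$ is $p$-solvable.*

**Theorem 3.** *Let $p\in\{5,7\}$. Suppose that each composition factor of $G$ with noncyclic Sylow $p$-subgroups is alternating, or is of Lie type in characteristic different from $p$ and is not the Tits group. Then (a) and (b) are equivalent.*

The following examples show the limits of these statements.

- Theorem 1 is false for $p=2$ and $p=3$. For $A_5$ with $p=2$, the pairs $(\varphi(1),\Phi_\varphi(1))$ are $(1,12),(2,8),(4,4)$. For $A_6$ with $p=3$, they are $(1,27),(3,18),(4,36),(9,9)$.
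- The inequality in (c) cannot be reversed, since $\kappa\le1$ on all of $\mathrm{IBr}(\mathrm{PSL}_2(p))$.
- Condition (c) cannot be restricted to the constituents of $\Phi_1$. For $\mathrm{PSL}_3(16)$ and $p=13$, these have $\kappa=21$ and $\kappa=336/271$.
- The constant $2/3$ is optimal, as $A_5$ with $p=5$ shows.

I do not settle Theorem 1 for $J_4$ at $p=11$, or in full for $p=5,7$. The proofs use the classification of finite simple groups. Theorem 1 requires all families of simple groups, since the Malle–Weigel list no longer applies.

Throughout, $v_\ell$ denotes the $\ell$-adic valuation.

## 2. Two lemmas

**Lemma 2.1.** *Let $N\trianglelefteq G$, and let $\theta\in\mathrm{IBr}(N)$ have stabilizer $I$. There are a group $H$, a central $p'$-subgroup $Z$ with $H/Z\cong I/N$, a character $\zeta\in\mathrm{IBr}(Z)$, and a bijection $\mathrm{IBr}(H|\zeta)\to\mathrm{IBr}(G|\theta)$, $\mu\mapsto\varphi$, such that*
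$$\kappa(\varphi)=\kappa(\theta)\kappa(\mu).$$

*Proof.* Extend $V_\theta$ to a projective representation of $I$, and let $(H,Z,\zeta)$ be the associated central extension [Na, Chapter 8]. By Clifford theory, the exact functor $U\mapsto\mathrm{Ind}_I^G(V_\theta\otimes U)$ gives a bijection as stated, with
$$\varphi(1)=|G:I|\,\theta(1)\mu(1).$$
This functor takes $\zeta^H$ to $\theta^G$. Hence the multiplicity of $\varphi$ in $\theta^G$ equals that of $\mu$ in $\zeta^H$, which is $\Phi_\mu(1)$. By reciprocity, this is also the multiplicity of $\Phi_\theta$ in $(\Phi_\varphi)_N$. Thus
$$\Phi_\varphi(1)=|G:I|\,\Phi_\theta(1)\Phi_\mu(1).$$
Now use $|G|_p=|G:I|_p|N|_p|H|_p$. ∎

We record three consequences.

- **(K1)** If $G/N$ is $p$-solvable and $\varphi$ lies over $\theta$, then $\kappa(\varphi)=\kappa(\theta)$.
- **(K2)** If $\varphi$ is inflated from $\bar\varphi\in\mathrm{IBr}(G/N)$, then $\kappa(\varphi)=\kappa(1_N)\kappa(\bar\varphi)$. In particular, inflation preserves $\kappa$ when $N$ is $p$-solvable.
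- **(K3)** $\kappa$ is multiplicative on direct products.

The next lemma is a variant of the known bound on the largest eigenvalue of the Cartan matrix of a cyclic block; compare [KMW].

**Lemma 2.2.** *A block $B$ with cyclic defect group $D$ contains a Brauer character with $\kappa\le1$. If $D\ne1$ and $\kappa\ge1$ on $\mathrm{IBr}(B)$, then all members of $\mathrm{IBr}(B)$ have the same degree and the Brauer tree is a star.*

*Proof.* If $D=1$, then $\kappa=1$. Otherwise let the tree have $e$ edges and exceptional multiplicity $m$, so that $e<p$ and $me+1=|D|$.

Delete an edge $\varphi$, and take a component without exceptional vertex, with $t\le e$ vertices. Then $\varphi(1)$ is the alternating sum of their ordinary degrees. Adjacent degrees sum to $0$ modulo $|G|_p$, and each has $p$-part $|G:D|_p$. Since $t<p$, we get $\varphi(1)_p=|G:D|_p$. Hence
$$\kappa(\varphi)=\frac{\Phi_\varphi(1)}{|D|\varphi(1)}.$$

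Choose $\varphi$ of maximal degree, and let $a,b$ be the valencies of its ends. Its projective cover has composition length at most
$$(m-1)e+a+b\le me+1=|D|.$$
So $\kappa(\varphi)\le1$. Equality forces every edge to meet $\varphi$ and to have the same degree. If $\kappa\ge1$ throughout, this argument then applies to every edge. Any two edges therefore meet, and the tree is a star. ∎

**Corollary 2.3.** *A nonabelian simple group with nontrivial cyclic Sylow $p$-subgroups has a character with $\kappa<1$ in its principal block.*

*Proof.* Otherwise the trivial character is the only irreducible Brauer character of that block, and the group is $p$-nilpotent. ∎

## 3. Proof of Theorem 2

Let $G$ be a group that is not $p$-solvable, with $\kappa(1_G)=1$. We find $\varphi$ with $H^1(G,V_\varphi)\ne0$ and $\kappa(\varphi)\le2/3$.

First let $G=S$ be simple, and put $b=|S|_p$. We use the following consequence of the classification in [MW, Theorem A]; see [MPW, Lemma 2.4] and [Bu].

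- If $p$ is odd, then $b\ge5$, and $\Phi_1$ has exactly one nontrivial Brauer constituent $\beta$, of degree $b-2$.
- If $p=2$, then $S=\mathrm{PSL}_2(q)$ with $q=b-1\ge7$. The two nontrivial Brauer characters $\beta$ of the principal block satisfy $\beta(1)=(q-1)/2$ and $\Phi_\beta(1)=(q+1)^2/4$.

Since $H^1(S,\mathbb F)=0$, such a $\beta$ can be chosen with $H^1(S,V_\beta)\neq0$. For $p=2$ we have $\kappa(\beta)=(q+1)/(2q-2)\le2/3$.

For odd $p$, we adapt the use of $\Phi_1^2$ in [MPW]. The projective cover $P$ of $\mathbb F$ has a quotient $E$ with $0\to V_\beta\to E\to\mathbb F\to0$. The module $\Lambda^2P$ is a summand of $P\otimes P$, hence projective. It maps onto $\Lambda^2E/\Lambda^2V_\beta\cong V_\beta$. Therefore
$$\kappa(\beta)\le\frac{b(b-1)/2}{b(b-2)}\le\frac23.$$

Now let $G$ be arbitrary. For $N\trianglelefteq G$, the positive integers $\kappa(1_N)$ and $\kappa(1_{G/N})$ have product $1$, by (K2). Thus inflation preserves $\kappa$. It is also injective on $H^1$. We may therefore assume that all proper quotients of $G$ are $p$-solvable.

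A minimal normal subgroup is then $N=S^t$, with $S$ nonabelian simple, $p\mid|S|$ and $\kappa(1_S)=1$. Put $\theta=\beta\times1\times\dots\times1$. By Shapiro's lemma,
$$H^1(G,\mathrm{Ind}_N^GV_\theta)=H^1(N,V_\theta)\ne0.$$
So some constituent $\varphi$ of $\theta^G$ has nonzero first cohomology. It lies over $\theta$, and (K1) and (K3) give $\kappa(\varphi)=\kappa(\beta)\le2/3$. ∎

## 4. Groups of Lie type in non-defining characteristic

Let $p\ge5$. Let $\mathbf G$ be a simple algebraic group in characteristic $r\neq p$ with Steinberg endomorphism $F$. Put $G=\mathbf G^F$, and let $\mathbf G^*$ be the dual group. For a semisimple $p'$-element $s\in\mathbf G^{*F}$, let $\mathcal E_p(G,s)$ be the associated union of blocks.

We use the theorem of Bonnafé and Rouquier [BR]. *If $C_{\mathbf G^*}(s)$ is a Levi subgroup $\mathbf L^*$, with dual $\mathbf L$, then $\pm R_{\mathbf L}^{\mathbf G}$ comes from a Morita equivalence between $\mathcal E_p(\mathbf L^F,s)$ and $\mathcal E_p(G,s)$.*

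Since $s$ is central in $\mathbf L^*$, multiplication by a linear character identifies $\mathcal E_p(\mathbf L^F,1)$ with $\mathcal E_p(\mathbf L^F,s)$. The equivalence multiplies all ordinary degrees by $|G:\mathbf L^F|_{r'}$. It therefore does the same to Brauer and projective degrees, and so **it preserves $\kappa$**.

**Proposition 4.1.** *Let $S$ be a simple group of Lie type in characteristic $r$, other than the Tits group, with $p\mid|S|$. Then $S$ has a character with $\kappa<1$.*

*Proof.* By Corollary 2.3, assume that the Sylow $p$-subgroups are noncyclic. Take $\mathbf G$ adjoint with $S=G'$. By (K1), it suffices to treat $G$. Semisimple centralizers in $\mathbf G^*$ are connected.

Call a semisimple $p'$-element $s\in\mathbf G^{*F}$ *suitable* if its centralizer is a Levi subgroup $\mathbf L^*$, and the nonabelian composition factors of $\mathbf L^{*F}$ have cyclic Sylow $p$-subgroups, not all trivial.

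A suitable element proves the assertion. Indeed, let $N$ be the last term of the derived series of $\mathbf L^F$. Then $N/Z(N)$ is a direct product of simple groups with cyclic Sylow $p$-subgroups, not all trivial. By Corollary 2.3, (K2) and (K3), the principal block of $N$ has a character with $\kappa<1$. Some Brauer character of the principal block of $\mathbf L^F$ lies over it. Now apply (K1) and [BR].

Outside the Suzuki and Ree groups, let $q$ be the field parameter and $e$ its order modulo $p$. A Sylow $p$-subgroup is cyclic and nontrivial exactly when the $e$-th cyclotomic polynomial $\phi_e$ occurs once in the order polynomial [GLS, §4.10]. The sign $\epsilon=\pm1$ distinguishes untwisted and twisted forms.

**Two constructions.** At least one of $q\pm1$ is prime to $p$ and at least $3$. Let $s_1$ be an element of that order in a long root subgroup $\mathrm{SL}_2(q)$. In types $D_4$ and $E_6^\epsilon$, let $s_2$ be such an element in the diagonal $\mathrm{SL}_2(q)$ of two commuting root $\mathrm{SL}_2$-subgroups.

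Roots take values in $\{0,\pm1,\pm2\}$ on the corresponding cocharacters. So the centralizer of $s_i$ equals that of the cocharacter, and is a Levi subgroup. For $s_2$ it has type $A_3^\pm(q)$ in $D_4$, and type $D_4^\pm(q)$ in $E_6^\epsilon$. The latter is not ${}^3D_4(q)$, because it contains an $F$-stable subsystem subgroup of type $A_3$.

**Type $A_{n-1}^\epsilon$, $n\ge4$.** Let $d$ be the order of $\epsilon q$ modulo $p$, and put $m=\max(d,2)$. Noncyclicity gives $n\ge2m$.

If $n=2m$, then $s_1$ is suitable, with centralizer of type $A_{n-3}^\epsilon(q)$.

Otherwise $k=n-m>m$. By Zsigmondy's theorem, choose a prime $\ell$ modulo which $\epsilon q$ has order $k$. If $(\epsilon q,k)=(2,6)$, use $\ell=9$ instead. The other exception, $(-2,3)$, would force $p=3$. An element of order $\ell$ in $\mathrm{SL}_k^\epsilon(q)$ has $k$ distinct eigenvalues different from $1$. It is suitable, with centralizer of type $A_{m-1}^\epsilon(q)$.

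**$\mathbf G^*$ of type $B_n$, $C_n$ ($n\ge2$) or $D_n^\epsilon$ ($n\ge4$).** Let $d$ be the order of $q^2$ modulo $p$. Noncyclicity gives $n\ge2d$. Put $m=d$ in types $B$ and $C$, and $m=d+1$ in type $D$.

Suppose $k=n-m>d$. Take an element acting irreducibly on a nondegenerate $2k$-space and trivially on its complement. Choose its order to be a primitive prime divisor of $q^{2k}-1$, or $9$ if $(q,k)=(2,3)$. This order is odd, so in the orthogonal cases the element lifts to the spin group. It is suitable, with centralizer of type $B_m(q)$, $C_m(q)$ or $D_m^\pm(q)$. Here $D_2^+(q)=A_1(q)^2$ and $D_2^-(q)=A_1(q^2)$.

There remain $n=2d$, and $n=2d+1$ in type $D$. The centralizer of $s_1$ has type $A_1B_{n-2}$, $C_{n-1}$ or $A_1D_{n-2}^\epsilon$, respectively. Thus $s_1$ is suitable, except for $D_4(q)$ with $d=2$, where $s_2$ is suitable. (For ${}^2D_4(q)$ with $d=2$, the Sylow subgroups are cyclic.)

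**Exceptional types.** The table lists every $e$ giving noncyclic Sylow subgroups, together with a suitable element.

| Type | $e$ | Element | Semisimple part of centralizer |
|---|---|---|---|
| $G_2$ | $1,2$ | $s_1$ | $A_1(q)$ |
| ${}^3D_4$ | $1,2,3,6$ | $s_1$ | $A_1(q^3)$ |
| $F_4$ | $1$ | $t_6$ | ${}^2A_2(q)$ |
| $F_4$ | $2$ | $t_3$ | $A_2(q)$ |
| $F_4$ | $3,4,6$ | $s_1$ | $C_3(q)$ |
| $E_6$, resp. ${}^2E_6$ | $1,2$ | $t_5$, resp. $t_{10}$ | $A_1(q)$ |
| $E_6^\epsilon$ | $3,6$ | $s_2$ | $D_4^\pm(q)$ |
| $E_6^\epsilon$ | $4$ | $s_1$ | $A_5^\epsilon(q)$ |
| $E_7$ | $1,6$ | $t_{10}$ | ${}^2A_2(q)$ |
| $E_7$ | $2,3$ | $t_5$ | $A_2(q)$ |
| $E_7$ | $4$ | $t_8$ | $A_1(q)A_1(q^2)$ |
| $E_8$ | $1,6$ | $t_{18}$ | ${}^2A_2(q)$ |
| $E_8$ | $2,3$ | $t_9$ | $A_2(q)$ |
| $E_8$ | $4$ | $t_5$ | $A_4(q)$ |
| $E_8$ | $5,8,10,12$ | $s_1$ | $E_7(q)$ |

The element $t_j$ is defined as follows. There is a torus $\mathbf T$ with order polynomial $\phi_j$ whose centralizer $\mathbf L^*$ has the listed type, and $\phi_j$ occurs once in the order polynomial of $Z(\mathbf L^*)^\circ$. These are standard $j$-split Levi subgroups; see [BMM]. Let $t_j\in\mathbf T^F$ have order a primitive prime divisor $\ell$ of $q^j-1$. Such a prime exists, since $q>2$ when $e=1$.

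We have $\ell\ne p$ and $\ell\ge7$. Thus $\ell$ is good and prime to $|Z(\mathbf G^*)|$. It follows that $\mathbf M=C_{\mathbf G^*}(t_j)$ is a Levi subgroup containing $\mathbf L^*$, with $t_j\in Z(\mathbf M)^\circ\le Z(\mathbf L^*)^\circ$. By the choice of $\ell$, the torus $Z(\mathbf M)^\circ$ contains $\mathbf T$. Hence $\mathbf M=\mathbf L^*$.

**Suzuki and Ree groups.** Noncyclic Sylow subgroups occur only in ${}^2F_4(Q)$, with $Q\ge8$ and $p\mid Q^4-1$. By [Sh], there are elements of orders $Q-1$, $Q-1$ and $Q+\sqrt{2Q}+1$ with respective centralizers
$$C_{Q-1}\times\mathrm{SL}_2(Q),\qquad C_{Q-1}\times\mathrm{Sz}(Q),\qquad C_{Q+\sqrt{2Q}+1}\times\mathrm{Sz}(Q).$$
The element orders are prime to $6$, so the algebraic centralizers are Levi subgroups. These elements are suitable when $p$ divides $Q+1$, $Q^2+1$ and $Q-1$, respectively.

**Type $A_2^\epsilon$.** Here $p\mid q-\epsilon$, and we argue directly. Put $b=(q-\epsilon)_p\ge5$, so that $|G|_p=b^2$ and $q\ge4$.

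The part $\Gamma$ of the Gelfand–Graev character lying in $\mathcal E_p(G,1)$ is projective. It is multiplicity-free, with one constituent for each class of $p$-elements of $\mathrm{SL}_3^\epsilon(q)$. There are $(b+1)(b+2)/6\le7b^2/25$ such classes. The constituents have degrees
$$q^3,\qquad q(q^2+\epsilon q+1),\qquad (q+\epsilon)(q^2+\epsilon q+1).$$
These are prime to $p$, and the ratio of any two is less than $2$.

One constituent reduces to an irreducible Brauer character $\varphi$. For $\epsilon=1$, the Steinberg character does, because $p$ does not divide the index of a Borel subgroup [St]. For $\epsilon=-1$, those of the third degree do, by [Ge] and [OW]. Therefore
$$\Phi_\varphi(1)\le\Gamma(1)<\tfrac{14}{25}b^2\varphi(1),$$
and $\kappa(\varphi)<1$. ∎

**Proposition 4.2.** *Let $\mathbf G$ be simply connected, with $G$ quasisimple and $G/Z(G)$ having noncyclic Sylow $p$-subgroups. Over every nontrivial $\zeta\in\mathrm{IBr}(Z(G))$ there is a character with $\kappa=1$.*

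*Proof.* Since $Z(G)\neq1$, the type is classical, $E_6^\pm$ or $E_7$. Let $h$ be the Coxeter number; noncyclicity gives $h\ge3$. Put $a=-q$ for unitary groups and $a=q$ otherwise. The hypotheses exclude the exceptions to Zsigmondy's theorem, so there is a prime $\ell$ modulo which $a$ has order $h$.

The Sylow $\ell$-subgroups are cyclic, so $\ell\ne p$. An element $s_0\in\mathbf G^{*F}$ of order $\ell$ is regular. For classical groups this follows from its eigenvalues. In $E_6^\pm$ and $E_7$ it holds because $12$ and $18$, respectively, are regular numbers. As $\ell>h\ge|Z(\mathbf G)|$, the centralizer of $s_0$ is connected, and hence is a torus $\mathbf T^*$.

Extend $\zeta$ to a character $\hat t$ of the dual torus $\mathbf T^F$, of order prime to $p\ell$. The corresponding $p'$-element $s=s_0t$ also has centralizer $\mathbf T^*$, and $\pm R_{\mathbf T}^{\mathbf G}(\hat s)$ lies over $\zeta$. By [BR], its block has $\kappa=1$, since $\mathbf T^F$ is abelian. ∎

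## 5. Groups of Lie type in defining characteristic

**Proposition 5.1.** *Let $\mathbf G$ be simple and simply connected in characteristic $p\ge11$. Let $G=\mathbf G^F$, possibly twisted, have field parameter $q=p^r$. Over every $\zeta\in\mathrm{IBr}(Z(G))$ there is a character with $\kappa<1$.*

Let $R$, $W$ and $X$ be the root system, Weyl group and weight lattice, with Bourbaki's numbering. Put $N=|R^+|$, and let $\rho$ be the half-sum of the positive roots. Write $V(\lambda)$ and $L(\lambda)$ for the Weyl module and the simple module of highest weight $\lambda$.

### Step 1: a bound for $\kappa$

Let $\omega$ be a fundamental weight. Let $\lambda$ be $p$-restricted, with $\lambda+\rho$ conjugate under $W$ to an element of $\mathbb Z\omega+pX$. Write
$$\dim L(\lambda)=p^N\delta,\qquad M=p^{-v_p(\delta)}.$$
Put $\tilde\lambda=\lambda+(q-p)\rho$. By Steinberg's theorems, $L(\tilde\lambda)$ affords an irreducible Brauer character $\varphi$ of $G$ of degree $q^N\delta$. We claim that
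$$\kappa(\varphi)\le\frac{|W\omega|}{\delta^2M}.\tag{1}$$

Let $Q_i(\mu)$ denote the projective cover of $L(\mu)$ for the $i$-th Frobenius kernel. By reciprocity [J2, II.11.4], $Q_1(\lambda)$ is filtered by the baby Verma modules $Z_1(\mu)$, for $\mu\in X/pX$, with multiplicities $[Z_1(\mu):L(\lambda)]$. Each $Z_1(\mu)$ has dimension $p^N$, so each multiplicity is at most $1/\delta$. By linkage, at most $|W\omega|$ of them are nonzero. With [J2, II.11.15], this gives
$$\dim Q_r(\tilde\lambda)=(q/p)^N\dim Q_1(\lambda)\le q^N|W\omega|/\delta.$$

By the theorem of Chastkofsky and Jantzen [Ch, J1], the formal character of $Q_r(\tilde\lambda)$ restricts to a sum of projective indecomposable Brauer characters of $G$ that includes $\Phi_\varphi$. So $\Phi_\varphi(1)\le\dim Q_r(\tilde\lambda)$. Since $|G|_p=q^N$ and $\varphi(1)_{p'}=\delta M$, we obtain (1).

### Step 2: the weights

We take $\lambda+\rho$ to be the dominant conjugate of $p\xi$, where
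$$\xi=\rho+\sigma+\frac kp\,\omega,\qquad k\in\mathbb Z\setminus p\mathbb Z.$$
Here $\sigma=0$, except in the two rows marked "spin" below, where $\sigma=\omega_n$.

In type $A_{n-1}$, take $\omega=\omega_1$ and $k=-m$, with $1\le m\le n$ and $p\nmid m$. Thus $\xi=(n-1-m/p,\,n-2,\dots,1,0)$.

In the other types, let $z\omega$ be the orthogonal projection of $\xi$ onto $\mathbb R\omega$, and write $z=\iota+k/p$. Put
$$P_t(z)=\prod_{i=1}^t\Bigl(z+i-\frac{t+1}2\Bigr).$$
Weyl's dimension formula gives
$$\dim V(\lambda)=p^N|D(z)|,\qquad D(z)=\dim V(\sigma)\,\frac{f(z)}{f(\iota)},$$
with $\iota$ and $f$ as in the table. We choose $z$ in the stated interval, on which $f$ does not vanish. The last two columns are established in Step 4; in classical types they refer to the smallest listed rank.

| Type | $\omega$ | $\lvert W\omega\rvert$ | $\iota$ | $f$ | Interval | $\delta\ge$ | $M\ge$ |
|---|---|---|---|---|---|---|---|
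| $C_n$, $n\ge2$ | $\omega_1$ | $2n$ | $n$ | $P_{2n-1}$ | $[0.5,0.7]$ | $0.059$ | $11^3$ |
| $B_n$, $n\ge3$ | $\omega_1$ | $2n$ | $n-\frac12$ | $P_1P_{2n-2}$ | $[0.95,1]$ | $0.012$ | $11^5$ |
| $B_n$ spin, $n\ge3$ | $\omega_1$ | $2n$ | $n$ | $P_{2n-1}$ | $[0.4,0.5]$ | $0.08$ | $11^5$ |
| $D_n$, $n\ge4$ | $\omega_1$ | $2n$ | $n-1$ | $P_1P_{2n-3}$ | $[0.6,0.8]$ | $0.00215$ | $11^6$ |
| $D_n$ spin, $n\ge4$ | $\omega_1$ | $2n$ | $n-\frac12$ | $P_{2n-2}$ | $[0.1,0.3]$ | $0.02$ | $11^6$ |
| $G_2$ | $\omega_1$ | $6$ | $\frac52$ | $P_1P_4$ | $[0.95,1]$ | $0.012$ | $11^5$ |
| $F_4$ | $\omega_4$ | $24$ | $\frac{11}2$ | $P_1P_4P_{10}$ | $[0.95,1]$ | $4\cdot10^{-8}$ | $4\cdot10^{16}$ |
| $E_6$ | $\omega_1$ | $27$ | $6$ | $P_5P_{11}$ | $[1.35,1.5]$ | $5\cdot10^{-8}$ | $4\cdot10^{16}$ |
| $E_7$ | $\omega_7$ | $56$ | $9$ | $P_1P_9P_{17}$ | $[0.5,0.7]$ | $6\cdot10^{-14}$ | $10^{30}$ |
| $E_8$ | $\omega_8$ | $240$ | $\frac{29}2$ | $P_1P_{10}P_{18}P_{28}$ | $[0.13,0.23]$ | $2\cdot10^{-31}$ | $10^{64}$ |

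An interval of length $0.1$ contains an admissible $z$, and one of length $0.2$ allows either parity of $k$. In $[0.95,1]$, take $z=1-\frac1{2p}$. In $E_6$, take $z=\frac32-\frac3{2p}$ or $z=\frac32-\frac1{2p}$; these give $3\mid k$ and $3\nmid k$, respectively.

*Every central character occurs, up to duality.* Modulo the root lattice we have $\tilde\lambda\equiv\sigma+k\omega$, which proves this for the tabulated types. In type $A_{n-1}$, the centre of $\mathbf G$ has order $n_{p'}$. Take $m=n_{p'}$ for its trivial character. For $0<c<n_{p'}$, one of $c$ and $n_{p'}-c$ is prime to $p$ and serves as $m$. Since duality preserves $\kappa$, this suffices.

*The weight $\lambda$ is restricted.* The coroots with $|\langle\xi,\alpha^\vee\rangle|\le1$ span the whole space. For $\sigma=0$, take the simple coroots orthogonal to $\omega$, together with one giving a factor of absolute value less than $1$ in Weyl's formula. In the spin rows, it is clear from
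$$\xi=(z,n-1,\dots,1)\qquad\text{or}\qquad\xi=(z,n-\tfrac32,\dots,\tfrac12).$$
If a simple coroot took a value greater than $1$ on the dominant conjugate of $\xi$, then all coroots of absolute value at most $1$ on that conjugate would lie in the span of the other simple coroots. This is impossible, so $\lambda$ is restricted.

### Step 3: the simple modules

We show that $V(\lambda)$ is simple outside type $F_4$. For $\nu\in X$, put
$$\chi(\nu)=\frac{\sum_{w}\mathrm{sgn}(w)e^{w\nu}}{\sum_w\mathrm{sgn}(w)e^{w\rho}}.$$
This vanishes for singular $\nu$. Jantzen's sum formula [J2, II.8.19] gives a filtration $\mathrm{rad}\,V(\lambda)=V^1\supseteq V^2\supseteq\cdots$ with
$$\sum_{i\ge1}\mathrm{ch}\,V^i=\pm\sum_{\alpha\in R}\ \sum_{0<j<\langle\xi,\alpha^\vee\rangle}v_p(jp)\,\chi\bigl(p(\xi-j\alpha)\bigr).\tag{2}$$
Every term satisfies $\|\xi-j\alpha\|<\|\xi\|$.

**Type $A$.** The last $n-1$ coordinates of $\xi-j\alpha$ are integers in $[0,n-2]$. Either their sum or their sum of squares differs from that for $\xi$. So two of them coincide, and every term vanishes.

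**Spin rows.** The first coordinate of $\xi-j\alpha$ lies in $z+\mathbb Z$, so it has absolute value at least $z$. If $\xi-j\alpha$ is regular, the absolute values of its other coordinates are distinct positive integers in type $B$, and distinct elements of $\frac12+\mathbb Z$ in type $D$. This contradicts the norm inequality. Again every term vanishes.

**Other rows.** Let $\Psi=R\cap\omega^\perp$, an irreducible root system with half-sum $\rho'$. Then $\xi=\rho'+z\omega$. For a nonzero term write $\xi-j\alpha=\eta+z'\omega$, with $\eta\perp\omega$. Here $\eta$ is a regular integral weight of $\Psi$, so it is $W_\Psi$-conjugate to $\rho'+\varpi$ with $\varpi$ dominant.

Give the short roots of $R$ squared length $2$. Then $z^2\|\omega\|^2\le2$, except in $E_6$, where it is at most $3$. Suppose $\varpi\ne0$. The positive roots of $\Psi$ not orthogonal to $\varpi$ span $\omega^\perp$, and $\Psi$ consists of long roots when it has rank one. So
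$$2(\rho',\varpi)=\sum_{\beta\in\Psi^+}(\beta,\varpi)\ge\max(2,\operatorname{rank}\Psi).$$
This gives $\|\eta\|\ge\|\xi\|$, a contradiction.

Hence $\eta\in W_\Psi\rho'$, $|z'|<|z|$, and $(z-z')\omega\in\mathbb ZR$. If $g$ is the order of $\omega$ in $X/\mathbb ZR$, a nonzero term therefore requires $|z|>g/2$. This proves simplicity in types $C_n,D_n,E_7$ (where $g=2$), $E_6$ ($g=3$) and $E_8$ ($g=1$).

In types $B_n$, $G_2$ and $F_4$, a nonzero term has $z'=z-1$ and $\eta\in W_\Psi\rho'$.

For $B_n$ and $G_2$, this leaves $j\alpha=\omega$ and $j\alpha=\omega+\beta$, where $\beta$ is the last simple root. The first occurs in (2) because $2z>1$. The second occurs because $z+\frac12>1$ in $B_n$ (with $j=1$) and $z+\frac32>2$ in $G_2$ (with $j=2$). Both have coefficient $1$. The reflection $s_\beta$ interchanges the two resulting weights, so the terms cancel.

For $F_4$, we have $\xi=(z,\frac52,\frac32,\frac12)$. The only possibilities for $j\alpha$ are
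$$(1,0,0,0),\qquad(1,0,0,1),\qquad(1,1,-1,1).$$
Each contributes, up to sign, the character of the Weyl module attached to $z-1$. That module is simple by the argument above, since $|z-1|<\frac12$. Therefore
$$\delta=|D(z)|-u\,|D(z-1)|\quad\text{for some }u\in\{0,1,2,3\}.\tag{3}$$

### Step 4: the estimates

By (1), it remains to prove $\delta^2M>|W\omega|$.

**Tabulated types.** Each linear factor of $f(z)$ has valuation $-1$. Thus, outside $F_4$,
$$M=p^{\deg f+v_p(f(\iota))}.$$
This also holds in $F_4$. There $f(z)$ and $f(z-1)$ have opposite signs, so $\delta=|f(z)+uf(z-1)|/f(\iota)$, and
$$p^{15}\bigl(f(z)+uf(z-1)\bigr)\equiv(1+u)k^{15}\not\equiv0\pmod p.$$
The last column follows. The factor coming from $f(\iota)$ is needed only for $F_4,E_7,E_8$ at $p=11$, where $M=11^{16},11^{29},11^{62}$, and for $E_8$ at $p=13$, where $M=13^{61}$.

Since $f$ is a product of real linear factors, $\log|f|$ is concave on each listed interval. So $|D|$ takes its minimum at an endpoint. Evaluating at the two endpoints gives the stated bounds for $\delta$. In $F_4$, use (3) together with $|D(z)|>5\cdot10^{-8}$ and
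$$|D(z-1)|\le\frac{0.05\,|P_4(0)P_{10}(0)|}{f(\iota)}<1.5\cdot10^{-9}.$$
In every row, the last two columns give $\delta^2M>|W\omega|$.

In the five classical rows, passing from $n$ to $n+1$ with $z$ fixed multiplies $|D(z)|$ by, respectively,
$$\frac{n^2-z^2}{2n(2n+1)},\quad\frac{(n-\frac12)^2-z^2}{2n(2n+1)},\quad\frac{n^2-z^2}{n(2n+1)},\quad\frac{(n-1)^2-z^2}{2n(2n-1)},\quad\frac{(n-\frac12)^2-z^2}{n(2n-1)}.$$
Each ratio is at least $1/8$. The lower bound for $M$ is multiplied by $121$, and $|W\omega|$ by at most $3/2$. As $121/64>3/2$, the inequality holds in all ranks.

**Type $A_{n-1}$.** Put $x=m/p$. Then
$$\delta=\prod_{j=1}^{n-1}|1-x/j|,\qquad M\ge p^{n-1},\qquad|W\omega|=n.$$

If $n\le5$, every factor exceeds $1/2$. So $\delta^2M>(11/4)^{n-1}>n$.

If $n\ge6$ and $x<1$, then $\delta\ge1/(p(n-1))$. So $\delta^2M\ge11^{n-3}/(n-1)^2>n$.

If $x>1$, then $n\ge12$, and $i=\lfloor x\rfloor$ satisfies $1\le i\le n/11$. Since $(x-i)(i+1-x)\ge1/(2p)$, we have
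$$\delta\ge\frac{(i-1)!\,(n-2-i)!}{2p\,(n-1)!}\ge\frac1{2pn^2\binom{n-3}{i-1}}.$$
For $b\le a/11$ we have $\binom ab\le1.1^a10^b\le2^{a/2}$. Hence $\delta^2M\ge5.5^{\,n-3}/(4n^4)>n$.

This proves Proposition 5.1. ∎

## 6. Proofs of Theorems 1 and 3

**Proposition 6.1.** *Let $S$ be nonabelian simple with $p\mid|S|$. Suppose that $p\ge11$ and $(S,p)\ne(J_4,11)$, or that $S$ and $p$ satisfy the hypotheses of Theorem 3. Then $S$ has a character with $\kappa<1$.*

*Proof.* Corollary 2.3 and Propositions 4.1 and 5.1 cover groups with cyclic Sylow subgroups and groups of Lie type. The Tits group has cyclic Sylow $p$-subgroups for $p\ge11$.

For $p\ge5$, there is a $p$-core of every size [GO]. So $S_n$, for $n\ge p$, has a block of weight one. Its Brauer tree is a path with $p-1\ge4$ edges, which is not a star. Lemma 2.2 and (K1) settle $A_n$.

For $p\ge11$, the only remaining sporadic group with noncyclic Sylow subgroups is the Monster, with $p=11$ or $13$. By [At], it has a rational element of order $p$ with centralizer $11\times M_{12}$ or $13\times\mathrm{PSL}_3(3)$. The second factor has a unique character of degree $66$ or $13$, respectively, and this character has defect zero.

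By Brauer's first main theorem, the Monster therefore has a block of defect one with inertial index $p-1$. If $\kappa\ge1$ on this block, Lemma 2.2 gives $p-1\ge10$ ordinary irreducible characters of the same degree. The character table in [At] excludes this. ∎

The next reduction is in the spirit of Tong-Viet's reduction of Willems' conjecture [TV].

**Proposition 6.2.** *Let $p\ge11$, let $G$ be any finite group, let $Z\le Z(G)$, and let $\zeta\in\mathrm{IBr}(Z)$. Then some $\varphi\in\mathrm{IBr}(G|\zeta)$ has $\kappa(\varphi)\le1$.*

*Proof.* First let $G$ be quasisimple with $Z=Z(G)$, and put $S=G/Z$. By (K2), we may replace $G$ by the universal covering group of $S$.

If $S$ has cyclic Sylow $p$-subgroups, so does $G$, and Lemma 2.2 applies to any block over $\zeta$. Since $p\ge11$, this includes all groups with an exceptional Schur multiplier. In the noncyclic cases we argue as follows.

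- Groups of Lie type are covered by Propositions 4.1, 4.2 and 5.1.
- For $A_n$ with $\zeta=1$, use Proposition 6.1. For $\zeta\ne1$, there is a $p$-bar-core of size $n$ by [Ki], and hence a spin character of defect zero.
- The Monster and $J_4$ have trivial multipliers and have characters of defect zero [GO, Corollary 2].

In general, use induction on $|G:Z|$. If $G$ is $p$-solvable, Fong's formula applies.

Suppose that $Z<N<G$ with $N$ normal. By induction, choose $\theta\in\mathrm{IBr}(N|\zeta)$ with $\kappa(\theta)\le1$. By induction again, choose $\mu$ in Lemma 2.1 with $\kappa(\mu)\le1$. The corresponding $\varphi$ works.

Otherwise $G=G'Z$ is a central product with $G'$ quasisimple. Choose $\theta\in\mathrm{IBr}(G')$ over $\zeta|_{G'\cap Z}$ with $\kappa(\theta)\le1$. It extends to a character $\varphi$ over $\zeta$, and (K1) applies. ∎

**Proof of Theorem 1.** If $G$ is $p$-solvable, then $\varphi(1)$ divides $|G|$ by the Fong–Swan theorem. Fong's formula then gives (b). Since $|G|_p$ always divides $\Phi_\varphi(1)$, condition (b) makes $\kappa(\varphi)$ a positive integer, which gives (c).

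Suppose that $G$ is not $p$-solvable. By (K2), we may factor out its largest normal $p$-solvable subgroup. A minimal normal subgroup is then $N=S^t$, with $S$ nonabelian simple of order divisible by $p$. Proposition 6.1 and (K3) give $\theta\in\mathrm{IBr}(N)$ with $\kappa(\theta)<1$. By Proposition 6.2, we may choose $\mu$ in Lemma 2.1 with $\kappa(\mu)\le1$. The corresponding $\varphi$ has $\kappa(\varphi)<1$, so (c) fails. ∎

**Proof of Theorem 3.** As above, (a) implies (b). If $G$ is not $p$-solvable, obtain $N$ and $\theta$ with $\kappa(\theta)<1$ as in the previous proof. The denominator of $\kappa(\theta)$ is prime to $p$, so $v_\ell(\kappa(\theta))<0$ for some prime $\ell\ne p$.

In Lemma 2.1, choose $\mu\in\mathrm{IBr}(H|\zeta)$ with $v_\ell(\Phi_\mu(1))$ minimal. The set $\mathrm{IBr}(H|\zeta)$ is a union of blocks, whose Cartan matrix has $p$-power determinant. Hence $\mu(1)$ is a $\mathbb Z[1/p]$-linear combination of the degrees $\Phi_{\mu'}(1)$ with $\mu'\in\mathrm{IBr}(H|\zeta)$. It follows that $v_\ell(\kappa(\mu))\le0$. The corresponding $\varphi$ has $v_\ell(\kappa(\varphi))<0$, so (b) fails. ∎
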